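\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BK}{\mathbb K}
\newcommand{\BT}{\mathbb T}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sw}{\mathsf w}
\newcommand{\sz}{\mathsf z}
\newcommand{\sy}{\mathsf y}
\newcommand{\ud}{{\underline d}}
\newcommand{\la}{\lambda}
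\newcommand{\Eu}{{\textstyle\bigwedge}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[$K$-theory of Laumon spaces via vertex operators]
{Quantum toroidal algebra and $K$-theory of affine Laumon spaces
via vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Tsymbaliuk, Hecke correspondences make the quantum loop
algebra $U_v(\mathbf L\fsl_n)$ act on the $K$-theory of Laumon spaces, and
the quantum toroidal algebra $\ddot U_v(\widehat{\fsl}_n)$ on the $K$-theory
of affine Laumon spaces. We give a short proof of both statements. It is
enough to check the relations on the large modes of the currents, and the
large modes of each current are those of a single vertex operator.
\end{abstract}

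\maketitle

\section{Introduction}

The subject of this note is the main theorem of~\cite{T}. Laumon spaces
$\fQ_\ud$ parametrize based flags of subsheaves of a trivial bundle on
$\BP^1$. Their affine analogues $\CP_\ud$ parametrize framed parabolic
sheaves on $\BP^1\times\BP^1$. Let $M$ and $V$ be the sums, over all degrees,
of their localized equivariant $K$-groups. A.~Braverman and
M.~Finkelberg~\cite{BF} made $U_v(\fsl_n)$ act on $M$ by Hecke
correspondences, and Yangian actions in cohomology were found in~\cite{FFNR}.
A.~Tsymbaliuk~\cite{T} proved that the correspondences, twisted by powers of
a line bundle, define actions of $U_v(\mathbf L\fsl_n)$ on $M$ and of
$\ddot U_v(\widehat{\fsl}_n)$ on $V$ (Theorems~\ref{fin} and~\ref{aff}
below).

The proof in~\cite{T} starts from tangent characters and matrix coefficients
computed in~\cite{BF,FFNR}. It treats the configurations of fixed points one
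at a time, and recovers the Cartan currents from a recursion that begins with
an identity of~\cite{BF}. The result was extended to shifted algebras
in~\cite[\S12]{FT}. The work closest to ours is that of
A.~Negu\c t~\cite{N1,N3}, who recasts the action in terms of tautological
classes and the double shuffle algebra, using the chainsaw quiver to compute
tangent bundles. That approach gives more, namely the action of every shuffle
element.

Our proof has two steps. First, both projections of a Hecke correspondence
are Quot schemes of a rank one sheaf on a curve. This gives the matrix
coefficients as residues, without the tangent characters of the moduli
spaces. Second, a matrix coefficient of any relation is an exponential sum in
the mode numbers, so it vanishes identically once it vanishes for large
modes. For large modes the residue theorem turns each current into one vertex
operator. The relations then follow from Wick's formula and the two
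identities~\eqref{I} and~\eqref{II}. There are no cases to distinguish among
fixed points, no shuffle algebra and no iterated contour integrals.

Several ingredients are borrowed. Computing Hecke operators on tautological
classes by residues, and expressing the Cartan currents through the
successive quotients of the flag, are ideas of Negu\c t~\cite{N1,N2,N3}. In
the cohomology of moduli of sheaves on surfaces, Hecke operators are realized
by vertex operators on a universal tautological ring in~\cite{MMSV}. Hecke
correspondences for Quot schemes of curves are studied in~\cite{MN,K}. The
treatment of the Serre relation is the usual one for vertex
representations~\cite{FJ}. What we add is the reduction to large modes, which
lets these ingredients prove the whole theorem in a few lines per relation.

We take as known the smoothness and dimensions of the spaces involved, the
list of their fixed points, the localization theorem, and the tangent
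sequence of a Quot scheme. We use no result proved in~\cite{T}, and we do not
assume the action of~\cite{BF}.

\section{Laumon spaces and quantum loop algebra $U_v(\mathbf L\fsl_n)$}

\subsection{Laumon spaces}
Let $n\ge2$, let $W$ have a basis $\sw_1,\dots,\sw_n$, and let $\bC=\BP^1$
have a coordinate $\sz$. The torus $\BT=(\BC^*)^{n+1}$, with basic characters
$t_1,\dots,t_n,v$, acts so that $\sw_j$ has weight $t_j^2$ and $\sz$ has
weight $v^{-2}$. For $\ud=(d_1,\dots,d_{n-1})$, the space $\fQ_\ud$
parametrizes flags of sheaves
\[
0=\CW_0\subset\CW_1\subset\dots\subset\CW_n=W\otimes\CO_\bC
\]
in which $\CW_i$ has rank $i$ and degree $-d_i$, and is near $\infty$ a
subbundle whose fiber at $\infty$ is $\langle\sw_1,\dots,\sw_i\rangle$. We
put $d_0=d_n=0$ and $|\ud|=\sum d_i$.

The quotients $\CG_i=\CW_i/\CW_{i-1}$ are rank one sheaves on $\bC$, possibly
with torsion. They form flat families over $\fQ_\ud$, because
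$\CW_{i-1}\to\CW_i$ is injective over every point of $\fQ_\ud$. Let $g_i$ be
the $K$-class of the derived fiber of $\CG_i$ at $0\in\bC$.

\subsection{Fixed points}
The $\BT$-fixed flags are
$\CW_i=\bigoplus_{j\le i}\CO_\bC(-d_{ij}\cdot0)\sw_j$. They are indexed by
integer arrays $\la=(d_{ij})_{j\le i}$ with $d_{ij}\ge d_{i+1,j}$, $d_{nj}=0$
and $\sum_jd_{ij}=d_i$. We write $\la\pm\delta_{ij}$ for the array with
$d_{ij}$ changed by $\pm1$. Put $s_{ij}=t_j^2v^{-2d_{ij}}$ and
$\kappa_i=t_i^{-1}v^{d_i-d_{i-1}}$. At the point $\la$,
\begin{equation}\label{g}
g_i=s_{ii}+\sum_{j<i}(s_{ij}-s_{i-1,j}),\qquad
\operatorname{rk}g_i=1,\qquad \det g_i=\kappa_i^{-2}.
\end{equation}

\subsection{Correspondences}
Let $\ud+i$ be $\ud$ with $d_i$ raised by one. The correspondence
$\sE_{\ud,i}$ is the moduli scheme of pairs
$(\CW_\bullet,\CW'_\bullet)\in\fQ_\ud\times\fQ_{\ud+i}$ with
$\CW'_i\subset\CW_i$ and $\CW'_j=\CW_j$ for $j\ne i$. Its projections are
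$\bp$ and $\bq$, and it carries the line bundle $L_i$ with fiber
$\Gamma(\CW_i/\CW'_i)$. Both $\fQ_\ud$ and $\sE_{\ud,i}$ are smooth, of
dimensions $2|\ud|$ and $2|\ud|+1$; see~\cite{La,BF}.

\subsection{Equivariant $K$-groups}
Let $\BK$ be the fraction field of $K^\BT(pt)\otimes\BC$, and let
\[
M=\bigoplus_\ud M_\ud,\qquad M_\ud=K^\BT(\fQ_\ud)\otimes_{K^\BT(pt)}\BK .
\]
By the localization theorem, the structure sheaves $[\la]$ of the fixed
points form a basis of $M$, and direct images are defined even for non-proper
maps. Write $\Eu(B)=\sum_m(-1)^m\Lambda^mB$ and extend this multiplicatively,
so that $\Eu(\sum m_bb)=\prod(1-b)^{m_b}$ for characters $b$.

We keep the convention of~\cite{T} that $[\la]$ restricts at $\la$ to
$\Eu(T_\la)$, where $T_\la$ is the tangent space.\footnote{See the
Bott--Lefschetz formula in the proof of Proposition~4.18 there. Thus a vector
bundle, and in particular a character, stands for its sheaf of fiberwise
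linear functions. A reader who prefers sheaves of sections must dualize all
bundles and characters in~\eqref{e}--\eqref{psi}.}

\subsection{Quantum loop algebra}
Let $(a_{kl})_{1\le k,l\le n-1}$ be the Cartan matrix of $\fsl_n$, and let
$\delta(z)=\sum_{r\in\BZ}z^r$. The algebra $U_v(\mathbf L\fsl_n)$ is
generated by the coefficients of
\[
x_k^+(z)=\sum_{r\in\BZ}e_{k,r}z^{-r},\qquad
x_k^-(z)=\sum_{r\in\BZ}f_{k,r}z^{-r},\qquad
\psi_k^\pm(z)=\sum_{r\ge0}\psi^\pm_{k,\pm r}z^{\mp r}.
\]
The relations are as follows, where $\epsilon,\epsilon'\in\{+,-\}$:
\begin{gather}
[\psi_k^\epsilon(z),\psi_l^{\epsilon'}(w)]=0,\qquad
\psi^+_{k,0}\psi^-_{k,0}=1,\label{R1}\\
(z-v^{\pm a_{kl}}w)\,\psi_k^\epsilon(z)x_l^\pm(w)
=(v^{\pm a_{kl}}z-w)\,x_l^\pm(w)\psi_k^\epsilon(z),\label{R2}\\
[x_k^+(z),x_l^-(w)]=\frac{\delta_{kl}}{v-v^{-1}}\,\delta(w/z)
\bigl(\psi_k^+(z)-\psi_k^-(z)\bigr),\label{R3}\\
(z-v^{\pm a_{kl}}w)\,x_k^\pm(z)x_l^\pm(w)
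=(v^{\pm a_{kl}}z-w)\,x_l^\pm(w)x_k^\pm(z).\label{R4}
\end{gather}
For $a_{kl}=0$ we read~\eqref{R4} in the stronger form
$[x_k^\pm(z),x_l^\pm(w)]=0$. For $a_{kl}=-1$ there is also the Serre relation
\begin{multline}\label{R5}
\bigl\{x_k^\pm(z_1)x_k^\pm(z_2)x_l^\pm(w)
-(v+v^{-1})x_k^\pm(z_1)x_l^\pm(w)x_k^\pm(z_2)\\
+x_l^\pm(w)x_k^\pm(z_1)x_k^\pm(z_2)\bigr\}+\{z_1\leftrightarrow z_2\}=0.
\end{multline}

\subsection{Action of $U_v(\mathbf L\fsl_n)$ on $M$}
Define operators on $M_\ud$ by
\begin{align}
e_{k,r}&=v^{1-k}\kappa_{k+1}\,\bp_*\bigl((v^kL_k)^{r}\otimes\bq^*\bigr):
M_\ud\to M_{\ud-k},\label{e}\\
f_{k,r}&=-v^{k}\kappa_k\,\bq_*\bigl(L_k\otimes(v^kL_k)^{r}\otimes\bp^*\bigr):
M_\ud\to M_{\ud+k},\label{f}
\end{align}
with the scalars $\kappa$ taken in the source degree $\ud$. Put
\begin{equation}\label{psi}
\begin{gathered}
Y_k(z)=\kappa_k\,\Eu(v^kg_k/z),\qquad
A_k^+(z)=Y_{k+1}(z/v),\qquad A_k^-(z)=Y_k(z)^{-1},\\
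\psi_k(z)=v^{-1}A_k^+(z)A_k^-(z).
\end{gathered}
\end{equation}
Let $\psi_k^+(z)$ and $\psi^-_k(z)$ act as multiplication by the expansions
of $\psi_k(z)$ at $z=\infty$ and $z=0$. These are the operators
of~\cite[2.11]{T}, where $\Eu(g_k/z)$ appears as
$\mathbf b_k(z)/\mathbf b_{k-1}(z)$.

\begin{thm}[{\cite[Theorem 2.12]{T}}]\label{fin}
The operators \eqref{e}--\eqref{psi} define an action of
$U_v(\mathbf L\fsl_n)$ on $M$.
\end{thm}

The geometry enters the proof only through the next proposition.

\begin{prop}\label{coef}
Restrict the functions \eqref{psi} to a fixed point $\la$.

a) We have $Y_i(\infty)=\kappa_i$, and $Y_i(z)\sim-v^i\kappa_i^{-1}z^{-1}$ as
$z\to0$. The nonzero poles of $A_i^\pm(z)$ are simple. Those of $A_i^-$ are
the $\xi=v^is_{ij}$ for which $\la+\delta_{ij}$ is a fixed point. Those of
$A_i^+$ are the $\xi=v^{i+2}s_{ij}$ for which $\la-\delta_{ij}$ is a fixed
point. We denote these fixed points by $\la+\xi$ and $\la-\xi$ respectively.

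b) Put $c_i^+=-v^{-i}/(v-v^{-1})$ and $c_i^-=v^{i-1}/(v-v^{-1})$. Summing
over the nonzero poles of $A_i^\pm$, we have
\[
x_i^\pm(z)[\la]=c_i^\pm\sum_\xi\delta(\xi/z)
\Bigl(\Res_{y=\xi}A_i^\pm(y)\frac{dy}y\Bigr)[\la\mp\xi].
\]
\end{prop}

\begin{proof}
a) The behavior at $\infty$ and $0$ follows from the rank and determinant
in~\eqref{g}. Terms of~\eqref{g} with different $j$ never coincide. The term
$s_{ij}$ cancels in $g_i$ exactly when $j<i$ and $d_{ij}=d_{i-1,j}$, that is,
when $d_{ij}$ cannot be raised. The term $-s_{ij}$ cancels in $g_{i+1}$
exactly when $d_{ij}=d_{i+1,j}$, that is, when $d_{ij}$ cannot be lowered.

b) We recall~\cite[Proposition 2.2.7]{HL}. Let $\mathcal H$ be an $S$-flat
coherent sheaf on $S\times\bC$. At a point $\mathcal H_p\to Q$, with kernel
$K$, of its relative Quot scheme there is a natural exact sequence
\[
0\to\Hom(K,Q)\to T\Quot\to T_pS\to\Ext^1(K,Q).
\]
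Write $\chi=\Hom-\Ext^1$. If $\dim T\Quot-\dim T_pS$ equals the rank of
$\chi(K,Q)$, the last arrow is onto, and so $T\Quot-T_pS=\chi(K,Q)$.

A fixed point of $\sE=\sE_{\ud,i}$ is a pair $\la$, $\la'=\la+\delta_{ij}$.
Primes will refer to $\la'$. Put $s=s_{ij}$, $s'=v^{-2}s$ and $\xi=v^is$. The
sheaf $\CO_s=\CW_i/\CW_i'$ is the skyscraper at $0$ of weight $s$, and
by~\eqref{g}
\begin{equation}\label{step}
g_i'=g_i-s+s',\quad g'_{i+1}=g_{i+1}+s-s',\quad
\kappa_i'=v\kappa_i,\quad\kappa'_{i+1}=v^{-1}\kappa_{i+1}.
\end{equation}
For an equivariant sheaf $\CG$ on $\bC$ with derived fiber $g$ at $0$,
\[
\chi(\CG,\CO_s)=s\,g^*,\qquad\chi(\CO_s,\CG)=-g/s'.
\]
Indeed, both formulas are additive in $\CG$ and local at $0$. For a free
module they follow from the resolution of $\CO_s$ by two free modules with
generators of weights $s'$ and $s$.

Given $\CW_\bullet$, choosing $\CW_i'$ means choosing a quotient
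$\CG_i\to\CW_i/\CW_i'$ of length one supported away from $\infty$; its kernel
is $\CG_i'$. Given $\CW'_\bullet$, choosing $\CW_i$ means choosing a quotient
$\CG'_{i+1}\to\CG_{i+1}$ whose kernel $\CW_i/\CW_i'$ has length one. Hence
each of $\bp,\bq$ identifies $\sE$ with an open part of a relative Quot
scheme. The relative dimensions are $1$ and $-1$, and these are the ranks of
$\chi(\CG_i',\CO_s)$ and $\chi(\CO_s,\CG_{i+1})$. Therefore
\begin{align*}
T\sE-T_\la&=\chi(\CG_i',\CO_s)=v^2+s(g_i-s)^*,\\
T\sE-T_{\la'}&=\chi(\CO_s,\CG_{i+1})=v^2-(g'_{i+1}+s')/s'.
\end{align*}

By localization, the coefficient of $[\la]$ in $e_{i,r}[\la']$ is
\[
v^{1-i}\kappa'_{i+1}\xi^r\,\Eu(T_{\la'}-T\sE)
=c_i^+\xi^r\cdot\kappa'_{i+1}\Eu\bigl((g'_{i+1}+s')/s'\bigr).
\]
The class $B=s(g_i-s)^*$ has rank $0$ and determinant $s\kappa_i^2$, so
$\Eu(B)=s\kappa_i^2\,\Eu(B^*)$. Thus the coefficient of $[\la']$ in
$f_{i,r}[\la]$ is
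\[
-v^i\kappa_is\,\xi^r\,\Eu(T_\la-T\sE)
=c_i^-\xi^r\cdot\kappa_i^{-1}\Eu\bigl((g_i-s)/s\bigr)^{-1}.
\]
The factors after the dots are the residues at $\xi$ of $A_i^+(y)\,dy/y$ at
the point $\la'$, and of $A_i^-(y)\,dy/y$ at the point $\la$.
\end{proof}

\section{Proof of Theorem~\ref{fin}}\label{proof}

\subsection{Relations \eqref{R1} and \eqref{R2}}
Put
\[
\gamma_{ll}(z,w)=\frac{z-w}{vz-v^{-1}w},\qquad
\gamma_{l+1,l}(z,w)=\frac{vz-w}{z-vw},\qquad
\gamma_{kl}=1\ \text{ otherwise}.
\]
By~\eqref{step}, a step from $\la$ to $\la+\xi=\la+\delta_{lj}$ divides
$Y_k(z)$ by $\gamma_{kl}(z,\xi)$. Since
$\gamma_{k+1,l}(z/v,w)=\gamma_{lk}(w,z)$, its effect on $A_k^\pm$ is
\begin{equation}\label{shift}
A_k^-(z)\mapsto\gamma_{kl}(z,\xi)\,A_k^-(z),\qquad
A_k^+(z)\mapsto\gamma_{lk}(\xi,z)^{-1}A_k^+(z).
\end{equation}
Our first identity is
\begin{equation}\label{I}
(z-v^{-a_{kl}}w)\,\gamma_{kl}(z,w)=(v^{-a_{kl}}z-w)\,\gamma_{lk}(w,z).
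\end{equation}
Both sides equal the same \emph{polynomial}: $v^{-1}(z-w)$, $vz-w$ or $z-vw$
for $k=l$, $l+1$ or $l-1$, and $z-w$ otherwise.

The $\psi_k^\pm(z)$ are diagonal in the basis $[\la]$.
Proposition~\ref{coef}a) gives
$\psi_k(\infty)=v^{-1}\kappa_{k+1}/\kappa_k=\psi_k(0)^{-1}$, which
proves~\eqref{R1}. By~\eqref{shift} and~\eqref{I}, the step above multiplies
$\psi_k(z)$ by $(v^{-a_{kl}}z-\xi)/(z-v^{-a_{kl}}\xi)$. The matrix
coefficients of $x_l^\pm(w)$ between $\la$ and $\la+\xi$ are multiples of
$\delta(\xi/w)$, so this proves~\eqref{R2} for both signs.

\subsection{Vertex operators}
Let $R$ be the $\BK$-algebra of polynomials in variables $y_{k,m}$
($1\le k\le n$, $m\ge0$), with the $y_{k,0}$ inverted. We reuse our notation
by setting $Y_k(z)=\sum_my_{k,m}z^{-m}$ and defining
$A_k^\pm(z)\in R[[z^{-1}]]$ as in~\eqref{psi}. A fixed point $\la$ gives a
homomorphism $R\to\BK$, $\phi\mapsto\phi(\la)$, which sends $Y_k(z)$ to the
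expansion at $\infty$ of the rational function of the same name.

These homomorphisms are distinct. Indeed, $Y_k$ determines $g_k$, and the
terms of $g_j,g_{j+1},\dots$ lying in $t_j^2v^\BZ$ determine successively
$d_{jj},d_{j+1,j},\dots$. By linear independence of characters, we may regard
$M$ as a subspace of the dual space $R^*$, with
$\langle[\la],\phi\rangle=\phi(\la)$.

Let $\tau_l(w)$ be the $\BK[w]$-algebra automorphism of $R[w]$ that divides
each $Y_k(z)$ by $\gamma_{kl}(z,w)$, expanded in $w/z$. These automorphisms
commute, and they act on $A_k^\pm(z)$ by~\eqref{shift} with $\xi=w$. For a
nonzero pole $\xi$ of $A_l^\pm$ at $\la$ we have
\begin{equation}\label{eval}
\bigl(\tau_l(\xi)^{\mp1}\phi\bigr)(\la)=\phi(\la\mp\xi),
\end{equation}
since both sides are homomorphisms in $\phi$ and agree on generators. Define
series of operators on $R^*$ by
\[
\langle X_k^\pm(z)\mu,\phi\rangle
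=\bigl\langle\mu,\ A_k^\pm(z)\cdot\tau_k(z)^{\mp1}\phi\bigr\rangle .
\]

\begin{lem}\label{large}
a) For $r\ge2$, the coefficients of $z^{-r}$ in $x_k^\pm(z)$ and in
$c_k^\pm X_k^\pm(z)$ agree on $M$.

b) To prove \eqref{R3}--\eqref{R5}, we may replace $x_k^\pm$ by
$c_k^\pm X_k^\pm$ and compare only the coefficients of monomials in which
every variable has exponent at most $-2$.
\end{lem}

\begin{proof}
a) The series $\langle X_k^\pm(z)[\la],\phi\rangle$ is the expansion at
$\infty$ of a rational function $F(z)$, the product of $A_k^\pm(z)$ and the
polynomial $(\tau_k(z)^{\mp1}\phi)(\la)$. Its coefficient of $z^{-r}$ is the
sum of the residues of $z^{r-1}F(z)\,dz$ at all finite points. For $r\ge2$
there is no residue at $0$, because $A_k^\pm$ has at most a simple pole
there. By~\eqref{eval}, the other residues give the formula of
Proposition~\ref{coef}b).

b) By Proposition~\ref{coef}a), $\psi_k(z)$ is regular at $0$ and $\infty$,
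and its poles are simple, since $A_k^+$ and $A_k^-$ have no common pole. By
partial fractions, $\psi_k^+(z)-\psi_k^-(z)$ acts on $[\la]$ by a finite
combination of series $\delta(\xi/z)$. Now take any of the relations, and
call its variables $z_1,\dots,z_m$. By Proposition~\ref{coef}b), every matrix
coefficient of the difference of its two sides is a finite sum
\[
\sum_{\xi}C_\xi\prod_a\delta(\xi_a/z_a),\qquad
\xi=(\xi_1,\dots,\xi_m)\in(\BK^\times)^m .
\]
The coefficient of $\prod z_a^{-r_a}$ here is
$\sum_\xi C_\xi\prod\xi_a^{r_a}$. If it vanishes whenever all $r_a\ge2$, then
all $C_\xi$ vanish, again by linear independence of characters. These
coefficients of the relation involve only modes $e_{k,r},f_{k,r}$ with
$r\ge2$, to which a) applies.
\end{proof}

\subsection{Wick's formula}
Consider currents $X_1(z_1),\dots,X_m(z_m)$ of any indices and signs, where
$X_a$ is built from the series $A_a$ and the automorphism
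$\sigma_a=\tau^{\mp1}$. Define their normal product by
\[
\bigl\langle\no{X_1(z_1)\cdots X_m(z_m)}\,\mu,\phi\bigr\rangle
=\bigl\langle\mu,\ A_1(z_1)\cdots A_m(z_m)\cdot
\sigma_1(z_1)\cdots\sigma_m(z_m)\phi\bigr\rangle .
\]
It does not depend on the order of the factors. In each matrix coefficient
the exponents of all variables are bounded above, so the products of series
below are well defined. As the $\sigma_a$ are ring homomorphisms, the
ordinary product $X_1(z_1)\cdots X_m(z_m)$ is the normal product times one
\emph{contraction} for each pair $a<b$. This is the factor by which
$\sigma_b(z_b)$ multiplies $A_a(z_a)$, expanded in $z_b/z_a$.
By~\eqref{shift} the contractions are
\[
\begin{array}{c|c|c|c}
X_k^-(z)X_l^-(w)&X_k^+(z)X_l^+(w)&X_k^+(z)X_l^-(w)&X_l^-(w)X_k^+(z)\\[2pt]
\hline
\rule{0pt}{12pt}\gamma_{kl}(z,w)&\gamma_{lk}(w,z)&\gamma_{lk}(w,z)^{-1}
&\gamma_{lk}(w,z)^{-1}
\end{array}
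\]
We now check the remaining relations in the form allowed by
Lemma~\ref{large}b).

\begin{proof}[Proof of \eqref{R4}]
By~\eqref{I}, the two sides are the same polynomial times the same normal
product. For the sign $+$, first multiply~\eqref{I} by $v^{a_{kl}}$. If
$a_{kl}=0$, both contractions equal $1$ and the currents commute.
\end{proof}

\begin{proof}[Proof of \eqref{R5}]
Take the sign $-$ and put $\beta_a=(vz_a-w)/(z_a-vw)$. The three products in
the first bracket have the same normal product, which is symmetric in
$z_1,z_2$. Their contractions are $\gamma_{kk}(z_1,z_2)$ times
\[
\beta_1\beta_2,\ \ \beta_1,\ \ 1\quad\text{if }l=k-1;\qquad\qquad
1,\ \ \beta_2^{-1},\ \ (\beta_1\beta_2)^{-1}\quad\text{if }l=k+1.
\]
The second triple is the first divided by the symmetric function
$\beta_1\beta_2$. Each $\beta_a$ in the first triple is expanded in $w/z_a$,
and each $\beta_a^{-1}$ in the second in $z_a/w$. So in both cases the three
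terms may be added as rational functions. Our second identity is
\begin{equation}\label{II}
\beta_1\beta_2-(v+v^{-1})\beta_1+1
=\frac{(v^2-1)\,w\,(vz_1-v^{-1}z_2)}{(z_1-vw)(z_2-vw)};
\end{equation}
it follows on substituting $\beta_a=v+(v^2-1)w/(z_a-vw)$. Its numerator
cancels the denominator of $\gamma_{kk}(z_1,z_2)$. Thus the first bracket is
$z_1-z_2$ times a series symmetric in $z_1,z_2$, and the two brackets cancel.

For the sign $+$, the contraction of a product is that of the reversed
product for the sign $-$, expanded in the opposite direction. Reversing all
three products only interchanges the two brackets, so the same computation
applies.
\end{proof}

\begin{proof}[Proof of \eqref{R3}]
By the table, $[X_k^+(z),X_l^-(w)]$ is $\no{X_k^+(z)X_l^-(w)}$ times the
difference of the expansions of $\gamma_{lk}(w,z)^{-1}$ in $w/z$ and in
$z/w$. It vanishes unless $l=k$ or $l=k+1$.

For $l=k+1$ the difference is a multiple of $\delta(vw/z)$, so we may set
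$z=vw$ in the normal product. But $A_k^+(vw)A_{k+1}^-(w)=1$, so the matrix
coefficients of the normal product become polynomials in $w$. The commutator
then contains only monomials of nonnegative total degree, and
Lemma~\ref{large}b) lets us ignore these.

For $l=k$ we have $\gamma_{kk}(w,z)^{-1}=v-(v-v^{-1})z/(z-w)$, so the
difference is $-(v-v^{-1})\delta(w/z)$. At $w=z$ the two automorphisms
cancel, and the normal product acts on $M$ as $v\psi_k^+(z)$. Since
$c_k^+c_k^-=-v^{-1}(v-v^{-1})^{-2}$, we obtain
\[
c_k^+c_k^-\,[X_k^+(z),X_k^-(w)]=\frac{\delta(w/z)\,\psi_k^+(z)}{v-v^{-1}}
\quad\text{on }M.
\]
This differs from the right side of~\eqref{R3} by a multiple of
$\delta(w/z)\psi_k^-(z)$, which again contains only monomials of nonnegative
total degree.
\end{proof}

This completes the proof of Theorem~\ref{fin}.

\section{Parabolic sheaves and quantum toroidal algebra}

In this section $n\ge3$; see Remark~\ref{two}.

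\subsection{Parabolic sheaves}
Take a second projective line with coordinate $\sy$. Enlarge $\BT$ by a
factor $\BC^*$ with character $u$, so that $\sy$ has weight $u^{-2}$, and
enlarge $\BK$ accordingly. In $\bC\times\BP^1$, let $\bD_0\cong\bC$ be the
divisor $\sy=0$, and let $\bD_\infty$ be the complement of the affine plane.

Let $\ud=(d_k)_{k\in\BZ/n\BZ}$. A parabolic sheaf of degree $\ud$ is an
increasing chain $(\CF_k)_{k\in\BZ}$ of torsion free sheaves of rank $n$ on
$\bC\times\BP^1$, with
\[
\CF_{k+n}=\CF_k(\bD_0),\qquad c_1(\CF_k)=k[\bD_0],\qquad c_2(\CF_k)=d_k,
\]
together with a framing. This means that near $\bD_\infty$ the $\CF_k$ are
locally free and the $\CF_k/\CF_{k-1}$ are line bundles on $\bD_0$, and that
on $\bD_\infty$ the chain is identified with the standard one,
\[
\CF_{k-n}=\bigoplus_{1\le j\le k}\CO\sw_j\oplus
\bigoplus_{k<j\le n}\CO(-\bD_0)\sw_j\qquad(1\le k\le n).
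\]
The moduli space $\CP_\ud$ is smooth of dimension $2|\ud|$;
see~\cite{BF,FFNR}. For all integers $i,j$ we put
\[
\CW_i=\CF_{i-n},\qquad \sw_{j-n}=\sy\,\sw_j,\qquad t_{j+n}=ut_j,
\]
so that $\sw_j$ always has weight $t_j^2$. The sheaf $\CG_i=\CW_i/\CW_{i-1}$
lives on $\bD_0$, because $\CW_i(-\bD_0)\subset\CW_{i-1}$. As before, it is a
flat family of rank one sheaves on $\bC$, and $g_i$ denotes its derived fiber
at $0\in\bC$.

\subsection{Fixed points}
A fixed chain splits into rank one summands along $\sw_1,\dots,\sw_n$, and
each summand is spanned by monomials in $\sz,\sy$; see~\cite[\S3]{FFNR}. So
over the affine plane it has the form
\[
\CW_i=\bigoplus_{j\le i}\sz^{d_{ij}}\BC[\sz]\,\sw_j .
\]
Here $\la=(d_{ij})_{j\le i}$ is any integer array with $d_{ij}\ge d_{i+1,j}$,
$d_{i+n,j+n}=d_{ij}$, $d_{ij}=0$ for $i-j\gg0$, and $\sum_jd_{ij}=d_i$. The
symbol $\pm\delta_{ij}$ now changes all the entries $d_{i+mn,j+mn}$ at once.
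With $s_{ij}$ and $\kappa_i$ defined as before, \eqref{g} holds, and its sum
has finitely many nonzero terms.

\subsection{Correspondences}
Let $\sE_{\ud,i}$ be the moduli scheme of pairs in
$\CP_\ud\times\CP_{\ud+i}$ with $\CW'_j\subset\CW_j$ for $j\equiv i\pmod n$
and $\CW'_j=\CW_j$ for all other $j$. It is smooth of dimension $2|\ud|+1$;
see~\cite{BF,FFNR}. It carries the line bundle $L_i$ with fiber
$\Gamma(\CW_i/\CW_i')$. Formulas \eqref{e}--\eqref{psi} now define, for every
$k\in\BZ$, series $x_k^\pm(z)$ and $\psi_k^\pm(z)$ of operators on
\[
V=\bigoplus_\ud K^\BT(\CP_\ud)\otimes_{K^\BT(pt)}\BK .
\]
Put $\rho=v^nu^2$. Since $g_{k+n}=u^2g_k$, $L_{k+n}=u^2L_k$ and
$\kappa_{k+n}=u^{-1}\kappa_k$, we have
\begin{equation}\label{period}
Y_{k+n}(\rho z)=u^{-1}Y_k(z),\qquad
\psi^\pm_{k+n}(\rho z)=\psi^\pm_k(z),\qquad
x^\pm_{k+n}(\rho z)\in\BK^\times\cdot x_k^\pm(z).
\end{equation}

\subsection{Quantum toroidal algebra}
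Let $(a_{kl})_{1\le k,l\le n}$ be the Cartan matrix of $\widehat{\fsl}_n$.
The algebra $\ddot U_v(\widehat{\fsl}_n)$ is generated by the coefficients of
$x_k^\pm(z),\psi_k^\pm(z)$ for $1\le k\le n$. Its relations are
\eqref{R1}--\eqref{R5} with one change: in~\eqref{R2} and~\eqref{R4} for
$\{k,l\}=\{1,n\}$, the series $x_n^\pm(z)$ and $\psi_n^\pm(z)$ are replaced
by $x_n^\pm(\rho z)$ and $\psi_n^\pm(\rho z)$.

\subsection{Main theorem}
For $1\le k\le n$, the operators of~\cite{T} are $u^{\delta_{kn}}x_k^+(z)$,
$u^{-\delta_{kn}}x_k^-(z)$ and $\psi_k^\pm(z)$ in our notation, as normalized
in Proposition~4.15 there. The powers of $u$ do not affect any relation, so
we omit them.

\begin{thm}[{\cite[Theorem 4.13]{T}}]\label{aff}
The series $x_k^\pm(z),\psi_k^\pm(z)$, $1\le k\le n$, define an action of
$\ddot U_v(\widehat{\fsl}_n)$ on $V$.
\end{thm}

\begin{proof}
Proposition~\ref{coef} holds for every $i\in\BZ$, with the same proof. That
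proof used the following facts, all of which remain true:
\begin{itemize}
\item formula~\eqref{g}, and the fact that the $t_j^2$ are distinct modulo
powers of $v$;
\item $d_{ij}$ can be raised unless it equals $d_{i-1,j}$, and lowered unless
it equals $d_{i+1,j}$;
\item the moduli spaces and correspondences are smooth, of dimensions
$2|\ud|$ and $2|\ud|+1$;
\item a modification of $\CW_i$ between $\CW_{i-1}$ and $\CW_{i+1}$ is a
quotient of $\CG_i$, or of $\CG'_{i+1}$, on the curve $\bC$.
\end{itemize}
In the last item the other $\CW_{i+mn}$ are determined by periodicity, and no
torsion can appear, since all the sheaves lie in $\CW_{i+1}$.

Keep the ring $R$, and define $Y_k(z)\in R[[z^{-1}]]$ for all $k\in\BZ$
by~\eqref{period}. Let $\tau_l(w)$ act on $Y_l$ and $Y_{l+1}$ as before, and
let it fix $Y_k$ for $k\not\equiv l,l+1\pmod n$. By~\eqref{step} this is the
effect of a step $\la\to\la+\delta_{lj}$, so~\eqref{eval} holds. The $g_k$
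still determine $\la$, so $V\subset R^*$, and Lemma~\ref{large} holds with
the same proof.

Call a pair of integers $(k,l)$ \emph{admissible} if $|k-l|\le1$ or
$k-l\not\equiv0,\pm1\pmod n$. As $n\ge3$, a step $\delta_{lj}$ and the
automorphism $\tau_l$ both fix $Y_{l-1}$ and $Y_{l+2}$. Hence~\eqref{shift},
and with it the table of contractions, holds for every admissible pair. Each
relation involves only two indices. So Section~\ref{proof} proves
\eqref{R1}--\eqref{R5} for every admissible pair.

All pairs with $1\le k,l\le n$ are admissible, except for $(1,n)$ and
$(n,1)$. For these two we use the admissible pairs $(1,0)$ and $(0,1)$.
By~\eqref{period}, the series of index $0$ are $\psi_n^\pm(\rho z)$ and
nonzero multiples of $x_n^\pm(\rho z)$. This gives the modified
relations~\eqref{R2} and~\eqref{R4}. It also gives~\eqref{R5},
relation~\eqref{R3} for $k\ne l$, and the commutativity in~\eqref{R1},
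because these are unchanged when the argument of one current is rescaled.
\end{proof}

\begin{rem}\label{two}
The presentation above is meant for $n\ge3$, which is also the range
of~\cite[Theorem 4.9]{T}, on which the original proof rests. For $n=2$ the
two vertices are joined twice. A step $\delta_{2j}$ then multiplies
$\psi_1(z)$ by two linear fractions instead of one, so~\eqref{R2} does not
hold as written.
\end{rem}

\end{document}
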